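\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\rr}{\mathfrak r}
\newcommand{\p}{\mathfrak p}
\newcommand{\A}{\mathbb A}
\newcommand{\bG}{\mathbf G}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Nrd}{\operatorname{Nrd}}

\title{Raising nilpotent orbits without the Weil representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jiang, Liu and Savin on raising
nilpotent orbits in wave-front sets, over non-archimedean local fields and over
global fields. It does not use the Stone--von Neumann theorem, the Weil
representation, Fourier--Jacobi modules or theta series. If an orbit cannot be
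raised, we let $a\to\infty$ in the identity
$w(a)=\bar n(-1/a)\,n(a)\,\bar n(-1/a)$ and read off the cocycle of the cover
from a Gauss integral.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
We work in the setting of \cite{JLS}. The field $k$ is non-archimedean local or
global. Its characteristic is $0$ or large (in particular not $2$), so that the
exponential map on nilpotent subalgebras, the Killing form and the
representation theory of $\mathfrak{sl}_2$ behave as in characteristic $0$. Let
$\bG$ be a reductive $k$-group with Lie algebra $\g$. Let $\kappa$ be a
non-degenerate invariant symmetric form on $\g$ extending the Killing form of
$[\g,\g]$.

\begin{itemize}
\item \emph{Local case.} $G$ is a finite central extension of $\bG(k)$, $\pi$ is
any smooth representation of $G$, and $\psi\neq1$ is a character of $k$.
\item \emph{Global case.} $G$ is a finite central extension of $\bG(\A)$, split
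over $\bG(k)$; $\pi$ is any right-invariant space of smooth functions on
$\bG(k)\backslash G$; and $\psi\ne1$ is a character of $k\backslash\A$. We write
$[R]=R(k)\backslash R(\A)$.
\end{itemize}
Let $A$ be the kernel of the extension. Unipotent subgroups lift canonically to
$G$, compatibly with inclusion and conjugation \cite[Appendix I]{MW95}, and
$\exp$ always denotes this lift.

A \emph{pair} $(\rr,z)$ consists of the Lie algebra $\rr$ of a unipotent
$k$-subgroup $R$ and an element $z\in\g$ with $\kappa(z,[\rr,\rr])=0$. It defines
a character $\psi_z(\exp x)=\psi(\kappa(z,x))$. The pair \emph{occurs} in $\pi$
if the twisted coinvariants $\pi_{R,\psi_z}$ are non-zero (local case), or if
$\int_{[R]}F(r)\overline{\psi_z(r)}\,dr\ne0$ for some $F\in\pi$ (global case).
Occurrence is invariant under conjugation by $\bG(k)$.

Let $u\in\g$ be nilpotent, and let $s$ be the neutral element of an
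$\mathfrak{sl}_2$-triple through $u$, with $[s,u]=-2u$. Let
$\iota:\SL_2\to\bG$ be a homomorphism centralizing this triple. Let $(e,s_c,f)$
be the image under $d\iota$ of the standard triple, assumed non-zero. Write
$\g(j,l)$ for the subspace of $s$-weight $j$ and $s_c$-weight $l$, and put
\[
\n=\bigoplus_{j\ge2}\g(j,l),\qquad \n'=\bigoplus_{j+l\ge2}\g(j,l),\qquad
X=\g(1,1),\qquad Y=\g(1,-1),
\]
and $N=\exp\n$. By definition, the orbit of $u$ is in the \emph{wave-front set}
of $\pi$ if $(\n,u)$ occurs. For $\nu\in k^\times$ the nilpotent element
$u+\nu f$ has neutral element $s+s_c$, so its orbit is in the wave-front set if
$(\n',u+\nu f)$ occurs. The hypotheses of \cite{JLS} are:
\begin{itemize}
\item[(H1)] $\g(j,l)=0$ for $|l|>2$.
\item[(H2)] Under $\iota$, the $s$-weight space of weight $1$ is a sum of
trivial modules and $m$ standard modules. Thus $\g(1,\pm2)=0$ and
$\dim X=\dim Y=m$.
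\item[(H3)] $\dim\g(0,2)=\dim\g(2,2)+1$.
\end{itemize}

In the local case define the following elements of $G$:
\begin{gather*}
n(a)=\exp(ae),\qquad \bar n(a)=\exp(af),\qquad
w(a)=\bar n(-1/a)\,n(a)\,\bar n(-1/a),\\
h(a)=w(1)^{-1}w(a),\qquad c(a,b)=h(a)h(b)h(ab)^{-1}.
\end{gather*}
The element $h(a)$ lies over $\iota(\operatorname{diag}(a^{-1},a))$, so
$c(a,b)\in A$. In the pull-back of $G$ along $\iota$, the elements $n(a)$ and
$\bar n(a)$ generate a central extension $\widetilde{\SL}_2$ of $\SL_2(k)$. Let
$\mu\subset A$ be its kernel and $d=|\mu|$ its degree. By Steinberg's
presentation of $\SL_2(k)$ \cite[\S6]{St}, the group $\mu$ is generated by the
symbols $c(a,b)$. We write $(a,b)$ for the quadratic Hilbert symbol.

In the global case we fix any finite place $\p$ and make these definitions over
$k_\p$.

\begin{theorem}
Let $k$ be local or global. Assume \textup{(H1)--(H3)}, that $(\n,u)$ occurs in
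$\pi$, and that $\mu$ acts on $\pi$ by a character $\varepsilon$. Then at least
one of the following holds:
\begin{itemize}
\item[(i)] $(\n',u+\nu f)$ occurs in $\pi$ for some $\nu\in k^\times$;
\item[(ii)] $\varepsilon(c(a,b))=(a,b)^m$ for all $a,b$.
\end{itemize}
In particular, suppose that $\pi$ is genuine, that is, $\varepsilon$ is
faithful. If $d=1$ and $m$ is odd, or $d=2$ and $m$ is even, or $d>2$, then
\textup{(i)} holds.
\end{theorem}

The last assertion follows at once from the first. Indeed, the Hilbert symbol is
non-trivial, so for faithful $\varepsilon$ condition (ii) forces $d=1$ when $m$
is even and $d=2$ when $m$ is odd.

That assertion is the main result of Jiang, Liu and Savin
\cite[Corollary 6.4]{JLS}, together with its global form
\cite[Corollary 6.6]{JLS}. Two comments serve only to match the global
statements. First, genuineness on $\widetilde{\SL}_2$ is implicit there; without
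it, $u=0$ and the constant functions would give a counterexample. Second, our
$d$ is the degree of the adelic cover of $\SL_2$. Indeed, by Moore \cite{Moo}, a
cover of $\SL_2(\A)$ that splits over $\SL_2(k)$ is given by the Hilbert symbols
of one fixed order, and these have that exact order at every finite place.

\subsection{Earlier proofs}
M\oe glin \cite{Moe} proved that the maximal orbits of an irreducible
representation of a $p$-adic classical group are special. She used the relation
with the local character expansion \cite{MW87}. The idea of raising an orbit
comes from the global papers \cite{GRS,G,JL}.

The proof in \cite{JLS} factors $\pi_{N,\psi_u}$, by a form of the Stone--von
Neumann theorem \cite{Wei}, into the Weil representation of a Jacobi group and a
Fourier--Jacobi module. It quotes the behaviour of the Weil representation on
$\SL_2$ according to the parity of $m$, and deduces that the Fourier--Jacobi
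module is generic. It then moves the resulting functional to $\exp\n'$ by
applying the Stone--von Neumann theorem to a second Heisenberg group. Globally,
the argument is repeated with theta series.

Gomez, Gourevitch and Sahi \cite[Theorems A and C]{GGS21} proved that in
characteristic $0$ every maximal orbit is quasi-admissible. Their result needs
no hypotheses like (H1)--(H3), and it includes real groups. Its proof also rests
on the oscillator representation, to which it adds the deformation of Whittaker
pairs from \cite{GGS17} and quasi-Whittaker quotients. The more recent papers
\cite{GLT,Z} apply these two criteria. I know of no earlier proof of the raising
theorem that avoids the Weil representation.

\subsection{What is new}
The raising theorem is due to \cite{JLS}; the contribution here is the proof.

\begin{itemize}
\item One limit (Lemma~\ref{key}) replaces the tensor factorization, the Weil
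representation, its cocycle and the Fourier--Jacobi module. No group or
representation has to be constructed. We use two linear functionals on $\pi$.
\item One conjugation (Lemma~\ref{conj}) replaces the second use of the
Stone--von Neumann theorem. It is the same locally and globally.
\item The global theorem follows from the local limit at one place, with no
theta series.
\end{itemize}

The only arithmetic input is Weil's evaluation of Gauss integrals \cite{W}
(Lemma~\ref{gauss}), which also underlies the facts quoted in the earlier
proofs. We prove it, so that none of the work is left to a citation. The
subalgebra $\rr$ and the dimension count in Lemma~\ref{conj} are taken from
\cite{JLS}, and that lemma is a reduced form of the root exchange of Ginzburg,
Rallis and Soudry. Formula \eqref{quad} is modelled on the Schr\"odinger model.
Letting $a\to\infty$ in the Bruhat decomposition is familiar from the
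asymptotics of principal series of $\mathrm{GL}_2$.

The proof occupies \S\S2--5. In \S6 we recover the application to classical
groups.

\section{One conjugation}

We use two standard facts of abelian Fourier analysis.

\smallskip
\noindent\textbf{(S)} \emph{For local $k$, the eigenfunctionals of a smooth
representation of $k^n$ separate its vectors.}

\smallskip
Indeed, the subrepresentation generated by $v\neq0$ has an irreducible quotient,
which is a character $\chi$. Taking $\chi$-coinvariants is exact
\cite[Proposition 2.35]{BZ}, so $v$ survives in the $\chi$-coinvariants of the
whole representation.

\smallskip
\noindent\textbf{(F)} \emph{Let $(\rr,z)$ be a pair, and let $\rr_0$ be a
subspace with $[\rr,\rr]\subset\rr_0\subset\rr$. Then $(\rr_0,z)$ occurs if and
only if $(\rr,z+z')$ occurs for some $z'\in\rr_0^\perp$.}

\smallskip
Locally, this is (S) for the action of the vector group $R/R_0$ on
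$\pi_{R_0,\psi_z}\otimes\psi_z^{-1}$. Globally, it is Fourier expansion on the
compact abelian group $[R/R_0]$.

From now on let
\[
\rr=ke\oplus X\oplus\n .
\]
Then $(\rr,u+\nu f)$ is a pair for every $\nu\in k$. Indeed, $f$ is orthogonal
to $[\rr,\rr]$ because the latter has positive $s$-weights. So is $u$, because
$[u,e]=0$, $[X,X]\subset\g(2,2)$, and $[X\oplus\n,\n]$ has $s$-weights at least
$3$.

\begin{lemma}\label{conj}
If $(\rr,u+\nu f)$ occurs, then so does $(\n',u+\nu f)$.
\end{lemma}

\begin{proof}
By (H1) and (H2),
\[
\n'=\g(0,2)\oplus X\oplus(\n\cap\n'),\qquad
\rr\cap\n'=ke\oplus X\oplus(\n\cap\n').
\]
The space $\rr\cap\n'$ contains $[\rr,\rr]$ and $[\n',\n']$: by (H1), $\rr$
normalizes $\n'$, $[\n,\n]\subset\n'$ and $[\n',\n']\subset\n$. Apply (F) to go
down from $\rr$ to $\rr\cap\n'$, and again to go up to $\n'$. We find that
$(\n',u+\nu f+z)$ occurs for some $z\in\g(0,-2)$ with $\kappa(z,e)=0$.

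The map $y\mapsto[y,u]$ from $\g(2,-2)$ to $\g(0,-2)$ is injective by
$\mathfrak{sl}_2$-theory. Its image is orthogonal to $e$, since $[u,e]=0$. It is
a hyperplane by (H3), since $\dim\g(j,-2)=\dim\g(j,2)$. Hence $z=[y,u]$ for some
$y\in\g(2,-2)$. The weight $l=-4$ does not appear in $\g$, so
\[
\operatorname{Ad}(\exp y)(u+\nu f)=u+\nu f+z .
\]
Finally, $y$ commutes with $s+s_c$, so $\exp y$ normalizes $\n'$. Conjugating by
$\exp(-y)$ proves the lemma.
\end{proof}

To prove the theorem we may therefore assume
\begin{equation}\tag{$*$}\label{star}
(\rr,u+\nu f)\text{ does not occur for any }\nu\in k^\times,
\end{equation}
and we must prove (ii).

\section{Gauss integrals}

In this section and the next, $k$ is local. We write $\sim$ for equality up to a
positive real factor.

\begin{lemma}[Weil]\label{gauss}
Let $q$ be a non-degenerate quadratic form on an $m$-dimensional $k$-space $Y$
with a Haar measure.
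\begin{itemize}
\item[(a)] There is $\gamma(q)\in\mathbb C^\times$ such that, for each
$\phi\in C_c^\infty(Y)$ and all $t\in k$ with $|t|$ large enough,
\[
|t|^m\int_Y\psi(t^2q(y))\,\phi(y)\,dy=\gamma(q)\,\phi(0).
\]
\item[(b)] For $a,b\in k^\times$ we have
$\dfrac{\gamma(aq)\gamma(bq)}{\gamma(q)\gamma(abq)}\sim(a,b)^m$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $B(y,y')=q(y+y')-q(y)-q(y')$. Choose a lattice $L$ with $\psi(q(L))=1$,
and let $L^*\supset L$ be its dual with respect to $\psi\circ B$. The left side
equals $\int\psi(q(y))\phi(y/t)\,dy$. For large $|t|$, the function $\phi(y/t)$
is $L$-invariant and equals $\phi(0)$ on $L^*$. The integral of $\psi\circ q$
over a coset $y+L$ vanishes unless $y\in L^*$. So the formula holds with
$\gamma(q)=\int_{L^*}\psi(q(y))\,dy$. Moreover
\[
|\gamma(q)|^2=\int_{L^*}\int_{L^*}\psi\big(q(y')+B(y,y')\big)\,dy\,dy'
=\operatorname{vol}(L^*)\operatorname{vol}(L)\neq0 .
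\]

(b) By (a), $\gamma(q)=\int_{t\Lambda}\psi(q(y))\,dy$ for any lattice $\Lambda$
and large $|t|$. Hence $\gamma(q\oplus q')\sim\gamma(q)\gamma(q')$ and
$\gamma(-q)=\overline{\gamma(q)}\sim\gamma(q)^{-1}$. After diagonalizing, we may
assume that $m=1$ and $q(y)=\alpha y^2$. The quotient in (b) is then
$\sim\gamma(-\alpha\Nrd)$, where $\Nrd=y_0^2-ay_1^2-by_2^2+aby_3^2$ is the
reduced norm of the quaternion algebra $D$ attached to $a,b$.

If $(a,b)=1$, the form $-\alpha\Nrd$ is hyperbolic. It then has the shape
$q'\oplus(-q')$, so $\gamma(-\alpha\Nrd)\sim1$.

If $(a,b)=-1$, then $D$ is a division algebra. The set $\{|\Nrd y|\le1\}$ is a
lattice, and $\Nrd:D^\times\to k^\times$ is onto with compact kernel
\cite[Chapter 13]{V}. So $\Nrd$ carries the Haar measure $|\Nrd y|^{-2}dy$ to a
Haar measure $|x|^{-1}dx$. Put $I(r)=\int_{|x|\le r}\psi(-\alpha x)\,dx$ for
real $r>0$. For large $T=|t|^2$ we get
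\[
\gamma(-\alpha\Nrd)\sim\int_{|x|\le T}\psi(-\alpha x)\,|x|\,dx
=T\,I(T)-\int_0^TI(r)\,dr .
\]
Now $I(r)$ is the integral of a character over a compact group. It is therefore
non-negative, positive for small $r$, and zero for large $r$. So the right side
is negative.
\end{proof}

\section{The local case}

For $z,z'\in X\oplus Y$ put $\langle z,z'\rangle=\kappa(u,[z,z'])$. This
alternating form is $\iota(\SL_2)$-invariant, and it vanishes on $X$ and on $Y$
by weights. It pairs $X$ and $Y$ perfectly, because
$\operatorname{ad}u:\g(1,1)\to\g(-1,1)$ is bijective. The map
$\operatorname{ad}e:Y\to X$ is also bijective. So $\langle[e,y],y'\rangle$ is a
non-degenerate symmetric form on $Y$, and we put
\[
q(y)=\tfrac12\langle[e,y],y\rangle .
\]

Let $V=\pi_{N,\psi_u}$. The elements $n(a)$, $\bar n(a)$ and $\exp z$, for
$z\in X\oplus Y$, normalize $(N,\psi_u)$ and so act on $V$. Write $\rho(z)$ for
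the action of $\exp z$. The Campbell--Hausdorff formula gives
\begin{equation}\label{bch}
\rho(z)\rho(z')=\psi\big(\tfrac12\langle z,z'\rangle\big)\rho(z+z')
=\psi(\langle z,z'\rangle)\,\rho(z')\rho(z).
\end{equation}

Given an $X$-invariant linear functional $\ell$ on $V$, put
\[
\phi_v(y)=\ell(\rho(y)v),\qquad \lambda(v)=\int_Y\phi_v(y)\,dy .
\]
The function $\phi_v$ is locally constant. If a lattice $L\subset X$ fixes $v$,
then \eqref{bch} gives $\phi_v(y)=\psi(\langle y,x\rangle)\phi_v(y)$ for all
$x\in L$, so $\phi_v$ has compact support. Thus $\lambda$ is a well-defined
$Y$-invariant functional on $V$.

\begin{lemma}\label{key}
Suppose that $\ell\ne0$, that $\ell$ is $n(k)$-invariant, and that $\lambda$ is
$\bar n(k)$-invariant. Then $\varepsilon(c(a,b))=(a,b)^m$ for all
$a,b\in k^\times$.
\end{lemma}

\begin{proof}
By \eqref{bch},
\[
\rho(y)\,n(a)=n(a)\,\rho(y-a[e,y])=\psi(aq(y))\;n(a)\,\rho(-a[e,y])\,\rho(y).
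\]
Since $\ell$ is invariant under $n(a)$ and $X$, this gives
\begin{equation}\label{quad}
\lambda(n(a)v)=\int_Y\psi(aq(y))\,\phi_v(y)\,dy .
\end{equation}

Consider $w(a)=\bar n(-1/a)\,n(a)\,\bar n(-1/a)$. The left factor fixes
$\lambda$. When $|a|$ is large, the right factor fixes $v$, by smoothness. So
$\lambda(w(a)v)=\lambda(n(a)v)$ for large $|a|$. Replace $a$ by $t^2a$, and
apply \eqref{quad} and Lemma~\ref{gauss}(a). For fixed $a\in k^\times$ and
$v\in V$ we obtain
\begin{equation}\label{limit}
|t|^m\,\lambda\big(w(t^2a)v\big)=\gamma(aq)\,\ell(v)
\qquad\text{for all large }|t| .
\end{equation}

Take $t=t_0^{|A|}$ with $|t_0|$ large, and put $\tau=h(t_0)^{-|A|}$. The
commutator of $h(t_0)$ and $h(a)$ lies in $A$, so $\tau$ commutes with $h(a)$.
Also $\tau$ lies over $\iota(\operatorname{diag}(t,t^{-1}))$, so
$\tau w(b)\tau^{-1}=w(t^2b)$ for all $b$. Conjugating $w(a)=w(1)h(a)$ by $\tau$
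therefore gives
\[
w(t^2a)=w(t^2)\,h(a).
\]
So the left side of \eqref{limit} is unchanged if we replace $a$ by $1$ and $v$
by $h(a)v$. Hence
\[
\ell(h(a)v)=\frac{\gamma(aq)}{\gamma(q)}\,\ell(v).
\]
As $\ell\neq0$, Lemma~\ref{gauss}(b) now gives
\[
\varepsilon(c(a,b))=\frac{\gamma(aq)\gamma(bq)}{\gamma(q)\gamma(abq)}\sim(a,b)^m .
\]
The left side is a root of unity, so it equals $(a,b)^m$.
\end{proof}

\begin{proof}[Proof of the theorem for local $k$]
Since $V\ne0$, (S) gives a non-zero $X$-eigenfunctional $\ell_0$ on $V$. Its
character is $x\mapsto\psi(\langle x,y_0\rangle)$ for some $y_0\in Y$. By
\eqref{bch}, $\ell=\ell_0\circ\rho(y_0)$ is non-zero and $X$-invariant.

The group $n(k)$ acts on the coinvariants $V_X$. Since $\kappa(e,f)\neq0$, an
eigenfunctional with non-trivial character would be an
$(R,\psi_{u+\nu f})$-equivariant functional on $\pi$ with $\nu\neq0$. By
\eqref{star} there is none. So by (S), $n(k)$ acts trivially on $V_X$. In other
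words, every $X$-invariant functional on $V$ is $n(k)$-invariant. Conjugating by
$w(1)$, we see that every $Y$-invariant functional is $\bar n(k)$-invariant.
Thus Lemma~\ref{key} applies and gives (ii).
\end{proof}

\section{The global case}

Write $\A=k_\p\times\A'$, and let $G_\p\subset G$ be the preimage of
$\bG(k_\p)$. We regard $\pi$ as a smooth representation of $G_\p$ and construct
a functional $\ell$ to which Lemma~\ref{key} applies. (If smooth functions are
only required to be locally constant at $\p$, first replace $\pi$ by the span of
its convolutions with $C_c^\infty(G_\p)$. The same pairs occur.)

For $F\in\pi$ put
\[
F_u(g)=\int_{[N]}F(ng)\overline{\psi_u(n)}\,dn,\qquad
F_X(g)=\int_{[X]}F_u(\exp(x)g)\,dx,
\]
and define $F_Y$ in the same way as $F_X$. The Fourier coefficients of the
function $a\mapsto F_X(n(a)g)$ on $k\backslash\A$ are the integrals attached to
the pairs $(\rr,u+\nu f)$. So by \eqref{star}, $F_X$ is left $n(\A)$-invariant.
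Let
$w_0=\iota\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in\bG(k)$.
Then $F_Y(g)=F_X(w_0g)$, so $F_Y$ is left $\bar n(\A)$-invariant.

For $\eta\in Y(k)$, the function $F_u$ is left $\exp(\eta)$-invariant. The
Campbell--Hausdorff formula, used as in \eqref{bch}, then gives
\[
F_X(\exp(\eta)g)=\int_{[X]}F_u(\exp(x)g)\,\psi(\langle x,\eta\rangle)\,dx .
\]
These are the Fourier coefficients of a smooth function on $[X]$. Hence
$F_u(g)=\sum_{\eta\in Y(k)}F_X(\exp(\eta)g)$, and the series converges
absolutely, locally uniformly in $g$. Since $(\n,u)$ occurs, it follows that
$F_X\ne0$, and hence $F_Y\neq0$, for some $F$. Integrating the series over $[Y]$
gives the absolutely convergent integral
\begin{equation}\label{unfold}
F_Y(g)=\int_{Y(\A)}F_X(\exp(y)g)\,dy .
\end{equation}

Now define
\[
\ell(F)=\int_{Y(\A')}F_X(\exp y')\,dy' .
\]
This converges absolutely by \eqref{unfold}, since $F$ is fixed by a lattice in
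$Y(k_\p)$. The group $G_\p$ commutes with $\exp y'$, so $\ell$ inherits the left
equivariance of $F_X$ at $\p$. That is, $\ell$ factors through
$V=\pi_{N(k_\p),\psi_u}$ and is invariant under $X(k_\p)$ and $n(k_\p)$. By
\eqref{unfold}, the associated functional is $\lambda(F)=F_Y(1)$. It is
$\bar n(k_\p)$-invariant. It is also non-zero, so $\ell\neq0$. Lemma~\ref{key}
over $k_\p$ gives (ii). This completes the proof of the theorem. \qed

\section{Classical groups}

For completeness we deduce \cite[Theorems 11.1 and 11.2]{JLS}, with the same
choice of $\iota$ as in that paper. We do not revisit its tables for exceptional
groups.

Let $G$ be $\Sp(W)$, its metaplectic double cover (with $\pi$ genuine), or
$\mathrm O(W)$. Put $\delta=0$, $1$ or $\dim W$ respectively. Call an integer
\emph{paired} if it is odd and $W$ is symplectic, or if it is even and $W$ is
orthogonal. We consider the partitions of $\dim W$ whose paired parts have even
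multiplicity; the Jordan type of any nilpotent element of $\g$ is of this kind.
Such a partition is \emph{special} if, for each paired part $i$, the number of
parts greater than $i$ is congruent to $\delta$. Here and below, congruences are
modulo $2$. This restates \cite[Definition 10.1]{JLS}.

\begin{corollary}
Let $k$ be local or global. If the wave-front set of $\pi$ contains an orbit
with partition $p$, then it contains an orbit whose partition is the smallest
special partition dominating $p$.
\end{corollary}

\begin{proof}
Let $u$ lie in the given orbit, and suppose that $p$ is not special. Then some
paired part $i$ occupies exactly the positions $r+1,\dots,r'$ of $p$, with
$r\not\equiv\delta$. Let $V_j$ be the $j$-dimensional irreducible
$\mathfrak{sl}_2$-module. Under the triple of $u$, the multiplicity space of
$V_i$ in $W$ is symplectic. Choose a hyperbolic plane $P$ in it, write
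$W=(V_i\otimes P)\perp W'$, and let $\iota$ be the action of $\Sp(P)=\SL_2$. As
$\g$ is $S^2W$ or $\wedge^2W$, we have
\[
\g=(E\otimes S^2P)\oplus(V_i\otimes W'\otimes P)\oplus\g^{\Sp(P)},
\]
where $E=S^2V_i$ for odd $i$ and $E=\wedge^2V_i$ for even $i$. The module $E$
has only even $s$-weights and contains the trivial module exactly once. So
(H1)--(H3) hold, and $m=\sum\min(i,j)$, summed over the parts $j\not\equiv i$ of
$p$. Thus $m\equiv r$ if $W$ is symplectic, and $m\equiv\dim W-r$ if $W$ is
orthogonal.

For the two linear groups, therefore, $d=1$ and $m$ is odd. For the metaplectic
group $m$ is even. In that case $V_i$ is an orthogonal sum of $i$ lines, so
$\iota$ is diagonal in $i$ commuting long-root copies of $\SL_2$. Hence
$c(a,b)=(a,b)^i=(a,b)$ and $d=2$. In all cases the theorem puts some $u+\nu f$
in the wave-front set. Since $V_i\otimes V_2=V_{i+1}\oplus V_{i-1}$, its
partition $p'$ arises from $p$ by replacing $(i,i)$ with $(i+1,i-1)$. As $p'>p$,
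repeating this step ends at a special partition.

It remains to show that every special $p^*\ge p$ satisfies $p^*\ge p'$. The
$n$-th partial sum of $p'$ exceeds that of $p$ by $1$ for $r<n<r'$, and equals
it otherwise. So if $p^*\not\ge p'$, then $\Delta(n)=\sum_{j\le n}(p^*_j-p_j)$
vanishes for some $n$ with $r<n<r'$. On $[r,r']$ the function $\Delta$ is
non-negative and concave, so it vanishes identically there. Hence $\Delta(r)=0$
and $p^*_{r+1}=i$. Let $r^*\le r$ be the number of parts of $p^*$ greater than
$i$. Paired parts have even multiplicity and $p^*$ is special, so
\[
r\equiv\sum_{j\le r}(p_j-i)=\sum_{j\le r}(p^*_j-i)\equiv r^*\equiv\delta .
\]
This contradicts the choice of $i$.
\end{proof}

\end{document}
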